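\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\SC}{\operatorname{\mathsf{SC}}}
\newcommand{\plu}{\operatorname{plu}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\pos}[1]{\left[#1\right]_+}
\newcommand{\best}[1]{\overline{#1}}
\newcommand{\worst}[1]{\underline{#1}}

\title{Beating Metric Distortion 3 with One Fair Coin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

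\begin{abstract}
No deterministic voting rule guarantees metric distortion below $3$. Cai, Gao, Ramakrishnan, and Wang conjectured that a single fair coin toss between two candidates can go below this barrier. Seddighin and Seddighin recently proved this for a biased coin, with a gain whose reciprocal is a tower of exponentials of height more than $4000$. We prove the conjecture itself, with a much larger gain: every election has two candidates, possibly equal, whose uniform lottery has distortion at most $3-10^{-12}$. They can be found in polynomial time. We also raise the lower bound from $7/3$ to $8/3$ for a fair coin, and to $23/9$ for a biased one.
\end{abstract}

\section{Introduction}

A voting rule sees how the voters rank the candidates, but it does not see how much they care. Some welfare is therefore lost, and the \emph{distortion} of the rule~\cite{pr} measures this loss in the worst case. In the \emph{metric} model of Anshelevich et al.~\cite{abp}, the hidden costs are distances. Voters and candidates lie in a common metric space, each voter prefers nearer candidates, and the goal is to elect a candidate whose average distance to the voters is small.

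The best distortion of a deterministic rule is exactly $3$. The lower bound is from~\cite{abp}. Gkatzelis, Halpern, and Shah~\cite{ghs} matched it, and Kizilkaya and Kempe~\cite{kk,kkgen} matched it again with simple veto procedures.

Lotteries are more powerful. Charikar, Ramakrishnan, Wang, and Wu~\cite{crww} reached distortion $2.753$, and a series of recent papers~\cite{frank,ye,shah,stable} has brought this down to $2.1248$. The best lower bound is $2.1126$~\cite{cr}.

These lotteries may have large supports and finely tuned probabilities. Cai, Gao, Ramakrishnan, and Wang~\cite{bounded} considered rules that publish a list of $k$ candidates, with repetitions allowed, and elect a uniformly random entry. They proved that some constant $k$ gives distortion bounded away from $3$, and conjectured that $k=2$ does. Jia and Peng~\cite{compression} obtained $k=164$. Seddighin and Seddighin~\cite{ss} then showed that two candidates suffice if their probabilities may be unequal. Their bound is $3-\eps_*$ with $\log^*(1/\eps_*)\ge4005$, and they left the conjecture open.

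\subsection{Our Contribution}

We prove the conjecture of Cai et al.

\begin{theorem}[Main result, informal; proven in Sections~\ref{sec:overview} and~\ref{sec:computation}]\label{thm:informal}
In every election, one can find in polynomial time two candidates, possibly equal, such that electing each with probability $1/2$ has metric distortion at most $3-10^{-12}$.
\end{theorem}

This strengthens the main theorem of~\cite{ss} in two respects: the lottery is uniform, and $10^{-12}$ replaces the inverse-tower constant. It also determines all list lengths that can beat $3$. For any $k\ge2$, list our pair $\lfloor k/2\rfloor$ times and, if $k$ is odd, add a candidate of distortion at most $3$. The resulting list has distortion at most $3-\frac23\cdot10^{-12}$.

On the negative side, results of Peters~\cite{peters} and Charikar et al.~\cite{six} imply that two candidates cannot guarantee less than $7/3$. We improve this to $8/3$ for uniform lotteries and to $23/9$ for arbitrary ones (Theorem~\ref{thm:lower}). Table~\ref{tab:results} collects the bounds.

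\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|}
\hline
Reference & Type of rule & Distortion\\
\hline
\cite{abp,ghs} & deterministic & $3$ (tight)\\
\cite{cr,stable} & randomized & between $2.1126$ and $2.1248$\\
\cite{bounded} & uniform list of constant length & $3-\Omega(1)$\\
\cite{compression} & uniform list of length $164$ & $3-\Omega(1)$\\
\cite{ss} & two candidates, any probabilities & $\le3-\eps_*$, $\log^*(1/\eps_*)\ge4005$\\
\cite{peters,six} & two candidates, any probabilities & $\ge7/3$\\
\textbf{This work} & \textbf{uniform list of length $2$} & between $8/3$ and $3-10^{-12}$\\
\textbf{This work} & \textbf{two candidates, any probabilities} & between $23/9$ and $3-10^{-12}$\\
\hline
\end{tabular}
\caption{Bounds on the best achievable metric distortion.}\label{tab:results}
\end{table}

\subsection{Related Work}

The closest work is~\cite{ss}. From it we take the plan of assuming that every pair fails and turning the failures into statements about rankings. We also take the idea of \emph{repairing} a veto certificate inside a set of candidates; Lemma~\ref{lem:repair} is a variant of their repair lemma. Their argument weights two candidates inversely to the errors in their certificates, which is not possible with a fair coin. Their tower arises from a descent through thousands of nested blocks of candidates. We use neither device.

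Our other tools also have known sources. The simultaneous veto process with general weights is due to Kizilkaya and Kempe~\cite{kkgen}. Frank~\cite{frank} and Ye~\cite{ye} used the scores that remain during this process, and Jia and Peng~\cite{compression} bounded the distortion of candidates that survive until a given time. We describe metrics through the \emph{biased metrics} of Charikar and Ramakrishnan~\cite{cr}, in the threshold form of~\cite{crww}.

A committee is $\alpha$-\emph{undominated} if no candidate is preferred to all of its members by more than an $\alpha$ fraction of the voters. Building on the question of Elkind, Lang, and Saffidine~\cite{els}, Charikar et al.~\cite{six} and Song, Nguyen, and Lin~\cite{snl} proved that small undominated committees exist. Peters~\cite{peters} observed that any lottery that beats $3$ by a constant must be supported on such a committee. We use the $3/4$-undominated pairs of~\cite{snl}. The survey~\cite{survey} covers the wider literature on distortion.

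\section{Preliminaries}\label{sec:prelim}

This section sets up the model and the notation.

\subsection{Elections and Metric Distortion}

An election has finite nonempty sets $V$ of voters and $C$ of candidates, and a strict ranking $\succ_v$ of $C$ for each voter $v$. The relation $\succeq_v$ also allows equality. We write $\mu(S)=|S|/|V|$ for $S\subseteq V$, and $\E_v$ for the average over $V$. For $I\subseteq C$, let $\plu(I)$ be the fraction of voters whose first choice is in $I$, and put
\[
s_I=\plu(I),\qquad r_I=1-s_I.
\]
For a function $h$ on $C$, we write $h(I)=\sum_{c\in I}h(c)$. We also write $\pos{y}=\max\{y,0\}$.

A pseudometric $d$ on $V\cup C$ is \emph{consistent} if $c\succ_v j$ implies $d(v,c)\le d(v,j)$. The \emph{social cost} of $c$ is $\SC(c)=\E_v\,d(v,c)$, and the social cost of a lottery $\cD$ is $\E_{c\sim\cD}\SC(c)$. The \emph{distortion} of $\cD$ is the least $\alpha$ such that $\SC(\cD)\le\alpha\,\SC(o)$ for every consistent $d$ and every candidate $o$. It is infinite if no such $\alpha$ exists.

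A \emph{pair} is a set $\{a,b\}\subseteq C$, where $a=b$ is allowed. The distortion of a pair is that of the uniform lottery on it.

\subsection{Cuts and Selections}

A \emph{selection} is a map $f:V\to C$, and we identify each candidate with a constant selection. For a nonempty $A\subseteq C$, the selections $\best A$ and $\worst A$ send each voter to its most preferred and its least preferred member of $A$, respectively. For $I\subseteq C$ and selections $f,g$, define
\begin{gather*}
T_I(f)=\{v: j\succ_v f(v)\text{ for all }j\in I\},\qquad t_I(f)=\mu(T_I(f)),\qquad u_I(f)=1-t_I(f),\\
\delta(f,g)=\mu(\{v:f(v)\succ_v g(v)\}).
\end{gather*}
Thus $\delta(f,g)$ is the fraction of voters who lose when $f$ is replaced by $g$. It is not symmetric. The following facts hold voter by voter, and we use them without further mention.

\begin{observation}\label{obs:basic}
Let $f,g,h$ be selections and let $I\subseteq C$.
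\begin{enumerate}[label=(\alph*),nosep]
\item $\delta(f,h)\le\delta(f,g)+\delta(g,h)$ and $t_I(g)\le t_I(f)+\delta(f,g)$.
\item If $c\in I$, then $t_I(c)=0$ and $\delta(f,c)\le u_I(f)$.
\item If $\emptyset\ne B\subseteq A$, then $t_I(\best A)\le t_I(\best B)\le t_I(\worst B)\le t_I(\worst A)$.
\item If $P=\{a,b\}$, then $t_I(a)+t_I(b)=t_I(\best P)+t_I(\worst P)$.
\end{enumerate}
\end{observation}

\subsection{Levels and Witnesses}

Fix a pair $\{a,b\}$, a candidate $o$, and a vector $x\in[0,1]^C$ with $x_o=0$. For a voter $v$ and a \emph{level} $\ell\in[0,1)$, define
\begin{gather*}
R_v=\max_{i\succeq_v j}(x_i-x_j),\qquad \rho(\ell)=\mu(\{v:R_v>\ell\}),\\
I_\ell=\{c:x_c\le\ell\},\qquad E_\ell=\{v:j\succ_v o\text{ for some }j\notin I_\ell\},\\
\Delta(\ell)=t_{I_\ell}(a)+t_{I_\ell}(b)-2\rho(\ell).
\end{gather*}
Every $I_\ell$ contains $o$. A voter whose first choice is outside $I_\ell$ belongs to $E_\ell$, and every $v\in E_\ell$ has $R_v>\ell$. Hence
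\begin{equation}\label{eq:rho}
r_{I_\ell}\le\mu(E_\ell)\le\rho(\ell).
\end{equation}
We call $(o,x)$ an \emph{$\eps$-witness} against $\{a,b\}$ if $\max\{x_a,x_b\}=1$ and $\int_0^1\Delta(\ell)\,d\ell>-\eps$.

\section{Our Results and Techniques}\label{sec:results}

We now state the two theorems and describe how the first one is proved.

\begin{theorem}[proven in Sections~\ref{sec:overview} and~\ref{sec:computation}]\label{thm:main}
Every election has a pair $\{a,b\}$ such that
\[
\tfrac12\SC(a)+\tfrac12\SC(b)\le(3-10^{-12})\min_{o\in C}\SC(o)\qquad\text{for every consistent metric.}
\]
A pair of minimum distortion can be computed in time polynomial in $|V|$ and $|C|$.
\end{theorem}

\begin{theorem}[proven in Section~\ref{sec:lower}]\label{thm:lower}
For every $N\ge2$, there is an election in which every pair has distortion at least $8/3-2/N$, and every lottery supported on at most two candidates has distortion at least $23/9-2/N$.
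\end{theorem}

\subsection{Warm-up: A Free Second Seat}\label{sec:warmup}

To reach distortion $3$, it is enough to choose one member of the pair carefully. The other member can be anyone from a large set, even though candidates in this set may individually have distortion close to $5$.

\begin{theorem}\label{thm:warmup}
Every election has a candidate $a$ and a set $W$ with $\plu(W)\ge1/2$ such that $\{a,w\}$ has distortion at most $3$ for all $w\in W$.
\end{theorem}

We need two lemmas. Part (a) of the first is the weighted veto guarantee of~\cite{kkgen}, and part (b) comes from stopping the veto process about halfway. The second packages the biased metrics of~\cite{cr,crww}.

\begin{lemma}[Veto; proven in Section~\ref{sec:veto}]\label{lem:veto}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Given voter weights $\omega_v\ge0$ and a probability distribution $q$ on $C$, there is a candidate $c$ with $q(c)>0$ such that
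\[
\E_v\big[\omega_v\one_{v\in T_K(c)}\big]\le q(C\setminus K)\,\E_v\,\omega_v\qquad\text{for all }K\subseteq C.
\]
\item Given $0\le z<1$, there is a probability distribution $q$ on $C$ with $(1-z)q\le(2-z)\plu$ whose support $W$ satisfies
\[
t_I(\worst W)\le(2-z)\,r_I-(1-z)\,q(C\setminus I)\qquad\text{for all }I\subseteq C.
\]
\end{enumerate}
\end{lemma}

\begin{lemma}[Witness; proven in Section~\ref{sec:witness}]\label{lem:witness}
Let $0\le\eps\le1$. Every pair $\{a,b\}$ of distortion larger than $3-\eps$ has an $\eps$-witness. Moreover, every $\eps$-witness has the following properties.
\begin{enumerate}[label=(\alph*)]
\item If $x_c=1$, then $\int_0^1\big(t_{I_\ell}(c)+\rho(\ell)\big)\,d\ell\ge1$.
\item If $0\le\sigma\le1/40$ and $\Delta(\ell)\le\sigma$ at all levels, then some level has $\rho(\ell)\ge1/10$ and $\Delta(\ell)>-4\eps-3\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:warmup}]
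Take $q$ and $W$ from Lemma~\ref{lem:veto}(b) with $z=0$. Since $q\le2\plu$, we have $\plu(W)\ge1/2$. Take $a$ from Lemma~\ref{lem:veto}(a) with this $q$ and unit weights. For $w\in W$ and $I\subseteq C$,
\[
t_I(a)+t_I(w)\le q(C\setminus I)+\big(2r_I-q(C\setminus I)\big)=2r_I.
\]
By \eqref{eq:rho}, $\Delta\le0$ for every choice of $(o,x)$. So $\{a,w\}$ has no $0$-witness, and Lemma~\ref{lem:witness} finishes the proof.
\end{proof}

\subsection{Overview of the Proof of Theorem~\ref{thm:main}}\label{sec:overview}

From here through Section~\ref{sec:restore}, fix
\[
z=10^{-6},\qquad \gamma=10z=10^{-5},\qquad \eps=z^2=10^{-12},
\]
and suppose for a contradiction that
\begin{equation}\label{eq:star}\tag{$\star$}
\text{every pair has distortion larger than }3-\eps.
\end{equation}
Every pair then has an $\eps$-witness, which we simply call a witness.

The proof uses witnesses to merge pairs. When a pair is good enough, its witness produces a single candidate whom almost every voter likes at least as much as both members. That candidate inherits the guarantees of the pair and leaves the second seat free again. After five merges, we have a candidate with the following properties.

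\begin{definition}[Anchor]\label{def:anchor}
Let $g(r)=\min\{2r/3,\,1/100\}$. A candidate $a$ is an \emph{anchor} with respect to $W\subseteq C$ if every $I\subseteq C$ satisfies
\begin{align}
u_I(a)&\ge2s_I-\gamma &&\text{if }I\cap W=\emptyset,\label{eq:A1}\tag{A1}\\
t_I(a)&\le r_I-g(r_I)+\gamma &&\text{if }I\cap W\ne\emptyset.\label{eq:A2}\tag{A2}
\end{align}
\end{definition}

In either case $t_I(a)\le r_I+\gamma$. The function $r-g(r)=\max\{r/3,\,r-1/100\}$ is increasing. So, by \eqref{eq:rho}, we may replace $r_I$ by $\rho(\ell)$ in \eqref{eq:A2} when $I=I_\ell$.

The theorem follows from three lemmas, all proven under \eqref{eq:star}, and one known fact.

\begin{lemma}[Anchor; proven in Section~\ref{sec:anchor}]\label{lem:anchor}
There is an anchor with respect to some set $W$.
\end{lemma}

\begin{lemma}[Domination; proven in Section~\ref{sec:restore}]\label{lem:dominate}
Let $a$ be an anchor, and let $b_1,b_2$ be candidates with $\delta(a,b_1),\delta(a,b_2)\le60\gamma$. There is a candidate $o$ with $\delta(a,o)\le488\gamma$ whom all but a $856\gamma$ fraction of the voters strictly prefer to both $b_1$ and $b_2$.
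\end{lemma}

\begin{lemma}[Restoration; proven in Section~\ref{sec:restore}]\label{lem:restore}
Let $a$ be an anchor, and let $b_0$ be a candidate with $\delta(a,b_0)\le1/100$. There is a candidate $c$ with
\[
\delta(a,c)\le60\gamma\qquad\text{and}\qquad\delta(b_0,c)\le13\,\delta(a,b_0)+33\gamma.
\]
\end{lemma}

\begin{lemma}[Undominated pair~\cite{snl}; proven in Section~\ref{sec:witness}]\label{lem:undominated}
Every nonempty $D\subseteq C$ contains a pair such that no member of $D$ is strictly preferred to both of its members by more than $3/4$ of the voters.
\end{lemma}

\begin{proof}[Proof of the existence part of Theorem~\ref{thm:main}]
Assume \eqref{eq:star}, take an anchor $a$, and let $D=\{c:\delta(a,c)\le60\gamma\}$. This set contains $a$. Take $\{b_1,b_2\}\subseteq D$ from Lemma~\ref{lem:undominated}, and take $o$ from Lemma~\ref{lem:dominate}. Since $488\gamma<1/100$, Lemma~\ref{lem:restore} applies to $b_0=o$. It gives $c\in D$ with
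\[
\delta(o,c)\le(13\cdot488+33)\gamma=6377\gamma.
\]
All voters except for a fraction $856\gamma+6377\gamma<1/4$ therefore have $c\succeq_v o$ and strictly prefer $o$ to $b_1$ and $b_2$. This contradicts the choice of $\{b_1,b_2\}$.
\end{proof}

\subsection{The Building Blocks}\label{sec:building}

Besides the veto, witness, and undominated pair lemmas, we need one more tool. It replaces a selection by a single candidate from a prescribed set, and it is adapted from~\cite{ss}.

\begin{lemma}[Repair; proven in Section~\ref{sec:veto}]\label{lem:repair}
Let $f$ be a selection, let $I\subseteq C$ be nonempty, and let $h:C\to\R_{\ge0}$. There is a candidate $c\in I$, with $h(c)>0$ if $h(I)>0$, such that
\[
t_K(c)\le t_{K\cup I}(f)+h(I\setminus K)+\pos{u_I(f)-h(I)}\qquad\text{for all }K\subseteq C.
\]
\end{lemma}

For the anchor lemma, we choose four members of the set $W$ of Lemma~\ref{lem:veto}(b) that together have the required properties. We place them in the free seat one at a time, and the repair lemma carries our guarantees through each merge.

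The restoration lemma is the step that makes equal probabilities possible. A merge near the anchor multiplies the distance from it by a constant, and we need to undo this growth. To do so, we pair the anchor with a candidate $b$ that nearly minimizes a potential and examine the witness against this pair. The witness yields a candidate close to the anchor, or lowers the potential, or yields a candidate who beats a strictly larger set of candidates almost unanimously. An extremal choice of $b$ rules out the last two outcomes.

\section{Proof of the Veto and Repair Lemmas}\label{sec:veto}

\begin{proof}[Proof of Lemma~\ref{lem:veto}]
Part (a) is trivial if all weights vanish, so let $\E_v\omega_v>0$. Give the candidates nonnegative scores of total at least $\E_v\omega_v$. During the time interval $[0,1)$, each voter $v$ lowers, at rate $\omega_v/|V|$, the score of its least preferred candidate among those with positive score. The rates change only when a score reaches zero, and the total score is positive before time $1$. So the process is well defined.

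Let $f$ be a selection whose values keep a positive score throughout $[0,1)$. A voter $v\in T_K(f)$ only lowers the scores of candidates ranked weakly below $f(v)$, and all of these lie outside $K$. Therefore
\begin{equation}\label{eq:veto}
\E_v\big[\omega_v\one_{v\in T_K(f)}\big]\le\text{the total decrease of the scores outside }K.
\end{equation}

For (a), start with the scores $q(c)\,\E_v\omega_v$. Some candidate $c$ keeps a positive score throughout $[0,1)$, and we apply \eqref{eq:veto} with $f=c$.

For (b), use unit weights and start with the scores $(2-z)\plu(c)$. The scores at time $1$ sum to $1-z$, so they equal $(1-z)q$ for a probability distribution $q$. Apply \eqref{eq:veto} with $f=\worst W$ and $K=I$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:repair}]
Let $U=V\setminus T_I(f)$ and $u=\mu(U)=u_I(f)$. For any $c\in I$, a voter $v\in T_K(c)\setminus U$ ranks all of $I$ above $f(v)$ and all of $K$ above $c$. Hence $v\in T_{K\cup I}(f)$, and
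\[
t_K(c)\le t_{K\cup I}(f)+\mu(T_K(c)\cap U).
\]
If $h(I)=0$, the last term is at most $u$, and any $c\in I$ works. Otherwise, apply Lemma~\ref{lem:veto}(a) to the weights $\one_{v\in U}$ and the distribution proportional to $h$ on $I$. This gives $c\in I$ with $h(c)>0$ and
\[
\mu(T_K(c)\cap U)\le u\,\frac{h(I\setminus K)}{h(I)}\le h(I\setminus K)+\pos{u-h(I)}.\qedhere
\]
\end{proof}

\section{Proof of the Witness and Undominated Pair Lemmas}\label{sec:witness}

\begin{proof}[Proof of Lemma~\ref{lem:witness}]
Choose a consistent $d$ and a candidate $o$ with $\SC(a)+\SC(b)>(6-2\eps)\SC(o)$. For now let $x_c=d(c,o)$, define $R_v$ from this vector, and put $e_v(c)=\min\{x_j:c\succeq_v j\}$. Whenever $c\succeq_v j$,
\[
d(v,c)\le d(v,j)\le d(v,o)+x_j\qquad\text{and so}\qquad x_c\le d(v,o)+d(v,c)\le2d(v,o)+x_j.
\]
Thus $d(v,c)-d(v,o)\le e_v(c)$ and $R_v\le2d(v,o)$. It follows that
\begin{equation}\label{eq:biased}
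\E_v\big[e_v(a)+e_v(b)\big]>(4-2\eps)\SC(o)\ge(2-\eps)\,\E_vR_v.
\end{equation}
In particular, $X=\max\{x_a,x_b\}$ is positive. Replacing each $x_c$ by $\min\{x_c,X\}$ leaves $e_v(a)$ and $e_v(b)$ unchanged and does not increase $R_v$. After this replacement, divide $x$ by $X$. Now $x\in[0,1]^C$, $\max\{x_a,x_b\}=1$, and the first expression in \eqref{eq:biased} still exceeds the last.

We have $e_v(c)>\ell$ exactly when $v\in T_{I_\ell}(c)$. Therefore
\begin{equation}\label{eq:layer}
\E_v\,e_v(c)=\int_0^1t_{I_\ell}(c)\,d\ell\qquad\text{and}\qquad\E_vR_v=\int_0^1\rho(\ell)\,d\ell.
\end{equation}
So $\int_0^1\Delta>-\eps\,\E_vR_v\ge-\eps$, and $(o,x)$ is an $\eps$-witness.

Now consider any $\eps$-witness. Part (a) follows from \eqref{eq:layer} and $R_v\ge x_c-e_v(c)$.

For (b), take $c\in\{a,b\}$ with $x_c=1$. Since $t_{I_\ell}(c)\le\Delta(\ell)+2\rho(\ell)\le\sigma+2\rho(\ell)$, part (a) gives $\int_0^1\rho\ge(1-\sigma)/3\ge13/40$. Let $L$ be the measure of the set of levels with $\rho(\ell)\ge1/10$. Then $\int_0^1\rho\le1/10+9L/10$, so $L\ge1/4$. If all these levels had $\Delta(\ell)\le-4\eps-3\sigma$, we would get $\int_0^1\Delta\le\sigma-L(4\eps+4\sigma)\le-\eps$, a contradiction.
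\end{proof}

The bound in Lemma~\ref{lem:undominated} is due to Song, Nguyen, and Lin~\cite{snl}. We include a short fixed-point proof for completeness.

\begin{proof}[Proof of Lemma~\ref{lem:undominated}]
Suppose that for all $a,b\in D$ there is $f(a,b)\in D$ whom more than $3/4$ of the voters strictly prefer to both $a$ and $b$. Map each distribution $\cP$ on $D$ to the distribution of $f(a,b)$, where $a,b\sim\cP$ are independent. This map is continuous, so by Brouwer's theorem it has a fixed point $\cP$.

Fix a voter $v$, and let $j$ be a median of $\cP$ in its ranking. That is, the candidates strictly above $j$ have probability at most $1/2$, and so do those strictly below $j$. If $v$ prefers $f(a,b)$ to both $a$ and $b$, then either $f(a,b)\succ_v j$, or both $a$ and $b$ are strictly below $j$. These events have probabilities at most $1/2$ and $1/4$. Averaging over $v$ contradicts the choice of $f$.
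\end{proof}

\section{Proof of the Anchor Lemma}\label{sec:anchor}

Fix $q$ and $W$ from Lemma~\ref{lem:veto}(b) with $z=10^{-6}$, and write $\eta_I=q(C\setminus I)$. Thus
\begin{equation}\label{eq:survivors}
t_I(\worst W)\le(2-z)r_I-(1-z)\eta_I\qquad\text{for all }I\subseteq C.
\end{equation}
We first construct a starting pair and a committee inside $W$. We then show how to merge a pair, and finally we merge the whole committee into one candidate.

\subsection{A Starting Pair and a Committee}

\begin{claim}\label{clm:sample}
Let $\phi:[0,1]\to\R_{\ge0}$ be nonincreasing, and let $\Lambda=\int_0^1\phi$. There is a pair $P\subseteq W$ such that every $K\subseteq C$ satisfies
\[
\phi(\eta_K)\,t_K(\best P)\le\Lambda\eta_K\qquad\text{and}\qquad\phi(0)\,t_K(\best P)\le\phi(0)-\Lambda(1-\eta_K).
\]
\end{claim}
\begin{proof}
Let $\pi_v(b)=q(\{j:b\succeq_v j\})$. For a fixed voter $v$ and $b\sim q$, we have $\Pr[\pi_v(b)\le y]\le y$ for all $y\in[0,1]$. Hence $\E_b\,\phi(\pi_v(b))\le\Lambda$. We can therefore fix $b\in W$ with $\E_v\,\phi(\pi_v(b))\le\Lambda$.

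Since $\Lambda\le\phi(0)$, there are weights with $\phi(\pi_v(b))\le\omega_v\le\phi(0)$ and $\E_v\omega_v=\Lambda$. Let $c\in W$ be given by Lemma~\ref{lem:veto}(a) for these weights and $q$, and put $P=\{b,c\}$.

If $v\in T_K(b)$, then $\pi_v(b)\le\eta_K$, and so $\omega_v\ge\phi(\eta_K)$. Since $T_K(\best P)=T_K(b)\cap T_K(c)$, we obtain
\begin{align*}
\phi(\eta_K)\,t_K(\best P)&\le\E_v\big[\omega_v\one_{v\in T_K(c)}\big]\le\Lambda\eta_K,\\
\phi(0)\,t_K(\best P)&\le\E_v\big[\omega_v\one_{v\in T_K(c)}\big]+\E_v\big[\phi(0)-\omega_v\big]\le\Lambda\eta_K+\phi(0)-\Lambda.\qedhere
\end{align*}
\end{proof}

Define $F(\eta)=(1-z)\eta$ for $\eta\le1-z$, and $F(\eta)=\eta$ for $\eta>1-z$. We call a pair $P$ \emph{$\sigma$-balanced} if
\[
t_K(\best P)\le F(\eta_K)+\sigma\quad\text{for all }K\subseteq C,\qquad\text{and}\qquad\delta(\worst W,\worst P)\le\sigma.
\]

\begin{claim}[Starting pair]\label{clm:start}
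There is a $z^2$-balanced pair.
\end{claim}
\begin{proof}
Apply Claim~\ref{clm:sample} to the indicator function of $[0,1-z]$. If $\eta_K\le1-z$, the first inequality gives $t_K(\best P)\le(1-z)\eta_K$. Otherwise, the second gives $t_K(\best P)\le\eta_K+z(1-\eta_K)\le\eta_K+z^2$. Since $P\subseteq W$, we have $\delta(\worst W,\worst P)=0$.
\end{proof}

\begin{claim}[Committee]\label{clm:committee}
There is a set $A=\{w_1,w_2,w_3,w_4\}\subseteq W$, possibly with repetitions, such that every $I$ that meets $W$ satisfies
\[
t_I(\best A)\le\max\{\eta_I/5,\ \eta_I-1/50\}.
\]
\end{claim}
\begin{proof}
Take $\{w_1,w_2\}$ from Lemma~\ref{lem:undominated} with $D=W$. If $I$ meets $W$, then $t_I(\best A)\le3/4$. This proves the bound when $\eta_I>0.77$.

Take $\{w_3,w_4\}$ from Claim~\ref{clm:sample} with the nonincreasing function
\[
\phi(y)=\begin{cases}5&\text{if }0\le y\le1/40,\\ y/(y-1/50)&\text{if }1/40<y\le0.77,\\ 0&\text{if }y>0.77.\end{cases}
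\]
Here $\Lambda=\frac18+0.745+\frac{\ln150}{50}<1$. So $t_I(\best A)\le\eta_I/\phi(\eta_I)$ when $\eta_I\le0.77$, which is the required bound.
\end{proof}

\subsection{Merging a Balanced Pair}

\begin{claim}[Merge]\label{clm:merge}
Let $P$ be $\sigma$-balanced with $0\le\sigma\le10^4z^2$. There is a candidate $c$ with $\delta(\best P,c)\le2z$ such that $\{c,w\}$ is $(8\sigma+6z^2)$-balanced for every $w\in W$.
\end{claim}
\begin{proof}
Take a witness against $P$. At a level $\ell$, abbreviate $I=I_\ell$, $\rho=\rho(\ell)$, $\eta=\eta_I$, and $t=t_I(\best P)$. By \eqref{eq:survivors}, \eqref{eq:rho}, and balancedness,
\[
t\le t_I(\worst P)\le(2-z)\rho-(1-z)\eta+\sigma.
\]
Since $\Delta(\ell)=t+t_I(\worst P)-2\rho$, this gives two bounds:
\begin{align}
\Delta(\ell)&\le t-\eta+z(\eta-\rho)+\sigma,\label{eq:m1}\\
\Delta(\ell)&\le2(1-z)(\rho-\eta)+2\sigma.\label{eq:m2}
\end{align}
If $\eta\le\rho$, then \eqref{eq:m1} and $t\le\eta+\sigma$ give $\Delta(\ell)\le2\sigma$. If $\eta>\rho$, then \eqref{eq:m2} gives the same. By Lemma~\ref{lem:witness}(b), applied with $2\sigma$, we can fix a level with
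\[
\rho\ge1/10\qquad\text{and}\qquad\Delta(\ell)>-4z^2-6\sigma.
\]

\medskip\noindent\textbf{The set $I$ is small.}
Note that $4z^2+8\sigma<z/10$. If $\eta\le1-z$, then $t\le(1-z)\eta+\sigma$, and \eqref{eq:m1} gives $\Delta(\ell)\le-z/10+2\sigma$. This contradicts the choice of the level. Hence $q(I)=1-\eta<z$.

Next, \eqref{eq:m2} gives $2(1-z)(\eta-\rho)<z/10$, so $\eta-\rho<z$. Substituting this in \eqref{eq:m1} yields
\[
u_I(\best P)-q(I)=\eta-t<\beta,\qquad\text{where }\beta=7\sigma+5z^2<z.
\]

\medskip\noindent\textbf{The merged candidate.}
Let $c\in I$ be given by Lemma~\ref{lem:repair} with $f=\best P$ and $h=q$. Then $\delta(\best P,c)\le u_I(\best P)<2z$. For any $K$, we have $\eta_K=\eta_{K\cup I}+q(I\setminus K)$. Since $F(\eta)-(1-z)\eta$ is nondecreasing,
\begin{align*}
t_K(c)&\le F(\eta_{K\cup I})+\sigma+q(I\setminus K)+\beta &&\text{(Lemma~\ref{lem:repair})}\\
&\le F(\eta_K)+z\,q(I\setminus K)+\sigma+\beta\\
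&\le F(\eta_K)+8\sigma+6z^2 &&\text{(since $q(I)<z$)}.
\end{align*}
If $q(I)>0$, then $c\in W$ and $\delta(\worst W,c)=0$. If $q(I)=0$, then
\[
\delta(\worst W,c)\le\delta(\worst W,\worst P)+\delta(\worst P,c)\le\sigma+u_I(\best P)\le\sigma+\beta.
\]
Finally, let $Q=\{c,w\}$ with $w\in W$. Then $t_K(\best Q)\le t_K(c)$ and $\delta(\worst W,\worst Q)=\delta(\worst W,c)$. So $Q$ is $(8\sigma+6z^2)$-balanced.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:anchor}}

\begin{proof}
Apply Claim~\ref{clm:merge} to the pair of Claim~\ref{clm:start} to obtain $c_1$. For $i=1,2,3,4$, apply it to $\{c_i,w_i\}$ to obtain $c_{i+1}$. This is allowed, because the five pairs are balanced with parameters
\[
z^2,\quad14z^2,\quad118z^2,\quad950z^2,\quad7606z^2.
\]
Let $a=c_5$. For each $i$, all but a $2z$ fraction of the voters weakly prefer $c_{i+1}$ to both $c_i$ and $w_i$. Hence $\delta(\best A,a)\le8z$, and $t_I(a)\le t_I(\best A)+8z$ for every $I$.

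If $I\cap W=\emptyset$, then $\eta_I=1$, and \eqref{eq:survivors} gives $t_I(\best A)\le1-(2-z)s_I\le1-2s_I+z$. This proves \eqref{eq:A1}.

If $I$ meets $W$, let $t=t_I(\best A)$. By \eqref{eq:survivors}, $t+\eta_I\le2r_I+z$. By Claim~\ref{clm:committee}, either $\eta_I\ge5t$ or $\eta_I\ge t+1/50$. Thus $t\le\max\{r_I/3,\,r_I-1/100\}+z$, which proves \eqref{eq:A2}.
\end{proof}

\section{Proof of the Domination and Restoration Lemmas}\label{sec:restore}

Fix an anchor $a$ with respect to $W$, and write $\theta(c)=\delta(a,c)$.

\subsection{Proof of Lemma~\ref{lem:dominate}}

\begin{proof}
Take a witness $(o,x)$ against $\{b_1,b_2\}$. Every $I$ satisfies $t_I(b_i)\le t_I(a)+60\gamma\le r_I+61\gamma$, so $\Delta\le122\gamma$ at all levels. By Lemma~\ref{lem:witness}(b), there is a level with $\rho(\ell)\ge1/10$ and $\Delta(\ell)>-367\gamma$. Let $I=I_\ell$.

If $I$ met $W$, then \eqref{eq:A2} would give $\Delta(\ell)\le122\gamma-1/50<-367\gamma$. So $I\cap W=\emptyset$, and \eqref{eq:A1} gives $u_I(b_i)\ge2s_I-61\gamma$ for both $i$. On the other hand, by \eqref{eq:rho},
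\[
u_I(b_1)+u_I(b_2)=2-2\rho(\ell)-\Delta(\ell)<2s_I+367\gamma.
\]
Hence $u_I(b_i)<428\gamma$ for both $i$. Since $o\in I$, all but a $856\gamma$ fraction of the voters strictly prefer $o$ to both $b_1$ and $b_2$. Also, $\theta(o)\le\theta(b_1)+u_I(b_1)\le488\gamma$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:restore}}

\paragraph{Setting.}
Fix $b_0$ with $\theta(b_0)\le1/100$. For a candidate $c$, define
\[
\psi(c)=\max_{K\subseteq C\setminus W}\big(2s_K-u_K(c)\big),\qquad\Phi(c)=12\,\theta(c)+\psi(c)+\delta(b_0,c).
\]
The set $K=\emptyset$ shows that $\psi\ge0$, and \eqref{eq:A1} says that $\psi(a)\le\gamma$. When $c$ is replaced by $c'$, each of $\theta$, $\psi$, and $\delta(b_0,\cdot)$ increases by at most $\delta(c,c')$. Consequently, $\Phi(b_0)\le13\,\theta(b_0)+\gamma$, and
\begin{equation}\label{eq:lip}
\Phi(c')-\Phi(c)\le12\big(\theta(c')-\theta(c)\big)+2\,\delta(c,c')\le14\,\delta(c,c').
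\end{equation}
(The term $\delta(b_0,c)$ keeps the minimizers of $\Phi$ near $b_0$, as in Ekeland's variational principle~\cite{ekeland}.)

Let $b^*$ minimize $\Phi$. A \emph{state} consists of a candidate $b$ and a set $J\subseteq C\setminus\{b\}$ such that
\begin{itemize}[nosep]
\item $b^*\in J\cup\{b\}$;
\item at most a $\gamma$ fraction of the voters prefer some member of $J$ to $b$;
\item $\Phi(b)\le\Phi(b^*)+\gamma$.
\end{itemize}
For example, $(b^*,\emptyset)$ is a state. Fix a state $(b,J)$ with $|J|$ as large as possible. Since $\Phi(b)\le13\,\theta(b_0)+2\gamma$, we have
\begin{equation}\label{eq:bclose}
\theta(b)<0.011\qquad\text{and}\qquad\delta(b_0,b)\le13\,\theta(b_0)+2\gamma.
\end{equation}
Moreover,
\begin{equation}\label{eq:nearmin}
\Phi(c)-\Phi(b)\ge-\gamma\qquad\text{for every candidate }c.
\end{equation}
Call a candidate $c$ \emph{restored} if $\theta(c)\le60\gamma$ and $\delta(b,c)\le31\gamma$. By \eqref{eq:bclose}, a restored candidate satisfies the conclusion of Lemma~\ref{lem:restore}. To find one, fix a witness $(o,x)$ against $\{a,b\}$.

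\paragraph{Auxiliary claims.}
We first show that the witness is nearly tight either at one level or at two complementary levels.

\begin{claim}\label{clm:dichotomy}
At least one of the following holds.
\begin{enumerate}[label=(\Roman*)]
\item Some level $\ell<\min\{x_a,x_b\}$ has $\Delta(\ell)>-3\gamma$.
\item We have $x_b=1$, and some $\ell$ with $0<\ell<\min\{x_a,1-x_a\}$, different from all the numbers $R_v$, has $\Delta(\ell)+\Delta(1-\ell)>-2\eps$.
\end{enumerate}
\end{claim}
\begin{proof}
Suppose first that $x_a=1$ and that (I) fails. At levels $\ell\ge x_b$, we have $t_{I_\ell}(b)=0$ and $t_{I_\ell}(a)\le\rho(\ell)+\gamma$. Let $Z=\int_{x_b}^1\rho$. Then
\[
\int_0^1\Delta\le-3\gamma x_b+\gamma-Z,
\]
and Lemma~\ref{lem:witness}(a), applied to $a$, gives $1\le2x_b+\gamma+2Z$. If $x_b\ge2/5$, the integral is at most $-\gamma/5$. Otherwise $Z>1/11$, and the integral is at most $\gamma-1/11$. Both bounds are below $-\eps$, which is impossible for a witness.

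Now suppose that $x_a<1$, so that $x_b=1$, and that (II) fails. With $y=\min\{x_a,1-x_a\}$,
\[
-\eps<\int_0^y\big(\Delta(\ell)+\Delta(1-\ell)\big)\,d\ell+\int_y^{1-y}\Delta\le-2\eps y+\int_y^{1-y}\Delta.
\]
So $y<1/2$, and some $\ell\in(y,1-y)$ has $\Delta(\ell)>-\eps$. If $x_a>1/2$, then $\ell<x_a$ and (I) holds.

If $x_a<1/2$, then $x_a<\ell<1-x_a$. Here $a\in I_\ell$, so $t_{I_\ell}(a)=0$ and $t_{I_\ell}(b)\le\theta(b)$. Every voter with $b\succ_v a$ has $R_v\ge1-x_a>\ell$, so $\rho(\ell)\ge1-\theta(b)$. Thus $\Delta(\ell)\le3\theta(b)-2<-1$, a contradiction.
\end{proof}

\begin{claim}[One level]\label{clm:one}
If (I) holds, then there is a restored candidate.
\end{claim}
\begin{proof}
Let $I=I_\ell$ and $\rho=\rho(\ell)$. Neither $a$ nor $b$ belongs to $I$.

\medskip\noindent\textbf{Case 1: $I$ meets $W$.}
By \eqref{eq:rho}, $\theta(o)\le\rho$ and $\delta(b,o)\le\rho$. By \eqref{eq:A2} and $t_I(b)\le t_I(a)+\theta(b)$,
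\[
-3\gamma<\Delta(\ell)\le\theta(b)+2\gamma-2g(\rho).
\]
Together with \eqref{eq:bclose}, this gives $2g(\rho)<\theta(b)+5\gamma<1/50$. Hence $g(\rho)=2\rho/3$ and $\theta(b)>4\rho/3-5\gamma$. By \eqref{eq:nearmin} and \eqref{eq:lip},
\[
-\gamma\le\Phi(o)-\Phi(b)\le12\big(\rho-\theta(b)\big)+2\rho<60\gamma-2\rho.
\]
So $\rho<31\gamma$, and $o$ is restored.

\medskip\noindent\textbf{Case 2: $I$ is disjoint from $W$.}
By \eqref{eq:rho},
\[
u_I(a)+u_I(b)=2-2\rho-\Delta(\ell)<2s_I+3\gamma.
\]
This has three consequences, the first of which uses \eqref{eq:A1}:
\[
u_I(b)<4\gamma,\qquad u_I(a)<2s_I+3\gamma,\qquad u_I(a)<\psi(b)+3\gamma.
\]
Let $c\in I$ be given by Lemma~\ref{lem:repair} with $f=a$ and $h=2\plu$. If $K\subseteq C\setminus W$, then \eqref{eq:A1} applies to $K\cup I$, and so
\[
t_K(c)\le(1-2s_{K\cup I}+\gamma)+2\plu(I\setminus K)+3\gamma=1-2s_K+4\gamma.
\]
Thus $\psi(c)\le4\gamma$. Also $\delta(b,c)\le u_I(b)<4\gamma$. By \eqref{eq:nearmin},
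\[
-\gamma\le\Phi(c)-\Phi(b)\le13\,\delta(b,c)+\psi(c)-\psi(b)<56\gamma-\psi(b).
\]
Hence $\psi(b)<57\gamma$, and $\theta(c)\le u_I(a)<60\gamma$. So $c$ is restored.
\end{proof}

For alternative (II), write $I=I_{1-\ell}$, $T=T_I(b)$, and $E=E_{1-\ell}$. Since $x_a<1-\ell<x_b$, we have $a\in I$ and $b\notin I$. Since $0<x_a<1$, the candidates $o,a,b$ are distinct. The next claim says that $o$ is closer to the anchor than $b$ is, by an amount proportional to $\mu(E)$, up to an error of order $\eps$.

\begin{claim}[Two levels]\label{clm:two}
If (II) holds, then
\[
\theta(o)\le\theta(b)-\frac{\mu(E)-2\eps}{3}\qquad\text{and}\qquad\theta(o)\le3\mu(T)+2\eps.
\]
\end{claim}
\begin{proof}
For each voter, let
\[
\chi_v=\one_{o\succ_v a}+\one_{o\succ_v b}+\one_{v\in T}-2\cdot\one_{R_v>\ell}.
\]
We have $o\in I_\ell$, $t_I(a)=0$, and $\rho(1-\ell)\ge\mu(E)$. Therefore
\begin{equation}\label{eq:chi}
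\E_v\chi_v-2\mu(E)\ge\Delta(\ell)+\Delta(1-\ell)>-2\eps.
\end{equation}
Define
\[
Y=\{v\in T:o\succ_v a\},\qquad N_a=\{v\notin T:a\succ_v o\},\qquad N_b=\{v\notin T:b\succ_v o\}.
\]
We bound $\chi_v$ in three cases.
\begin{itemize}
\item If $v\in Y$, then $\chi_v\le3$.
\item If $v\in T\setminus Y$, then $a\succ_v o$. So $R_v\ge x_a>\ell$, and $\chi_v\le0$.
\item If $v\notin T$, then $b\succeq_v j$ for some $j\in I$, so $R_v\ge1-(1-\ell)=\ell$. Since $R_v\ne\ell$, we get $R_v>\ell$. Thus $\chi_v=-\one_{v\in N_a}-\one_{v\in N_b}$.
\end{itemize}
Substituting in \eqref{eq:chi} gives
\begin{equation}\label{eq:key}
3\mu(Y)>\mu(N_a)+\mu(N_b)+2\mu(E)-2\eps.
\end{equation}

Let $N=\{v:b\succ_v a\succ_v o\}$. These are exactly the voters counted by $\theta(o)$ but not by $\theta(b)$. The voters of $Y$ have $o\succ_v a\succ_v b$, so they are counted by $\theta(b)$ but not by $\theta(o)$. Hence $\theta(o)-\theta(b)\le\mu(N)-\mu(Y)$. Because $a\in I$ and $b\notin I$, we have $N\subseteq N_a\cap N_b\cap E$. So \eqref{eq:key} gives $3\mu(Y)>3\mu(N)+\mu(E)-2\eps$, and the first inequality follows.

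For the second inequality, use \eqref{eq:key} again:
\[
\theta(o)=\mu(T\setminus Y)+\mu(N_a)\le\mu(T)+2\mu(Y)+2\eps\le3\mu(T)+2\eps.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:restore}]
By Claims~\ref{clm:dichotomy} and~\ref{clm:one}, we may assume (II). We show that $o$ is restored. Since $b\notin I$, we have $\delta(b,o)\le\mu(E)$. By \eqref{eq:lip} and Claim~\ref{clm:two},
\begin{equation}\label{eq:drop}
\Phi(o)-\Phi(b)\le-4\big(\mu(E)-2\eps\big)+2\mu(E)=8\eps-2\mu(E).
\end{equation}
With \eqref{eq:nearmin}, this gives $\mu(E)\le\gamma$. In particular, $\delta(b,o)\le\gamma$.

Suppose that $\mu(T)>\gamma$. Since $(b,J)$ is a state, some voter of $T$ ranks $b$ above all of $J$. The same voter ranks all of $I$ above $b$. So $J$ is disjoint from $I$, and the set $J'=C\setminus I$ contains $J\cup\{b\}$.

We check that $(o,J')$ is a state. We have $o\notin J'$ and $b^*\in J'$. The voters who prefer some member of $J'$ to $o$ are exactly those of $E$, and $\mu(E)\le\gamma$. If $\mu(E)\ge4\eps$, then \eqref{eq:drop} gives $\Phi(o)\le\Phi(b)\le\Phi(b^*)+\gamma$. If $\mu(E)<4\eps$, then $\delta(b^*,o)\le\mu(E)$ and \eqref{eq:lip} give $\Phi(o)\le\Phi(b^*)+56\eps\le\Phi(b^*)+\gamma$. So $(o,J')$ is a state with $|J'|>|J|$, contrary to the choice of $(b,J)$.

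Therefore $\mu(T)\le\gamma$, and Claim~\ref{clm:two} gives $\theta(o)\le3\gamma+2\eps\le60\gamma$.
\end{proof}

\section{Computing the Lottery}\label{sec:computation}

As in~\cite{bounded,ss}, an existence proof for a short list yields an algorithm by enumeration. For a pair $\{a,b\}$ and a candidate $o$, maximize $\frac12(\SC(a)+\SC(b))$ over all consistent pseudometrics with $\SC(o)\le1$. This is a linear program with one variable for every two points of $V\cup C$ and polynomially many constraints.

Consistent pseudometrics are closed under scaling. So the largest optimum over all $o$ is the distortion of $\{a,b\}$, where an unbounded program means infinite distortion. Solving $O(|C|^3)$ such programs finds a pair of minimum distortion. This completes the proof of Theorem~\ref{thm:main}.

\section{Proof of the Lower Bounds}\label{sec:lower}

The election below is a product of two cycles, a construction used for undominated committees in~\cite{els,six}. The second family of metrics comes from~\cite{cr} and also appears in~\cite{peters}.

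\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let both the voters and the candidates be indexed by $\Z_3\times\Z_N$, and let $B_j$ be the block of candidates with first coordinate $j$. Voter $(i,k)$ has \emph{type} $i$. It ranks the blocks in the order $B_i,B_{i+1},B_{i+2}$, and within each block it ranks the second coordinates in the order $k,k+1,\ldots,k-1$. Consider a lottery supported on at most two candidates.

\medskip\noindent\textbf{The support lies in one block $B_j$.}
Form a graph with unit edges on the vertices $p_0,p_1,p_2,y,y'$. Join $y$ to all three $p_i$, and join $y'$ to $p_{j+1}$ and $p_{j+2}$. Place each block $B_i$ at $p_i$, and place the voters of types $j$, $j+1$, and $j+2$ at $y$, $y'$, and $p_{j+2}$, respectively. The shortest-path metric is consistent. A candidate of $B_j$ has cost $(1+3+2)/3=2$, and a candidate of $B_{j+2}$ has cost $(1+1+0)/3=2/3$. So the distortion is at least $3$.

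\medskip\noindent\textbf{The support meets two blocks.}
We may name the candidates so that $a\in B_j$ has probability $p$ and $b\in B_{j+1}$ has probability $1-p$. For a candidate $o$, let $d(v,c)=1$ if $c\succeq_v o$ and $d(v,c)=3$ otherwise. Put distinct voters at distance $2$, and likewise distinct candidates. This is a consistent metric with $\SC(o)=1$ and $\SC(c)=1+2\delta(o,c)$.

If $o$ is the cyclic predecessor of $a$ in $B_j$, then $\delta(o,a)=1-1/N$ and $\delta(o,b)=2/3$. If $o$ is the cyclic predecessor of $b$ in $B_{j+1}$, then $\delta(o,a)=1/3$ and $\delta(o,b)=1-1/N$. The distortion is therefore at least
\[
\max\Big\{\frac73+\frac{2p}3,\ 3-\frac{4p}3\Big\}-\frac2N.
\]
The maximum equals $8/3$ at $p=1/2$. Its smallest value is $23/9$, attained at $p=1/3$.
\end{proof}

\section{Conclusion and Open Problems}\label{sec:conclusion}

One fair coin toss is enough to beat metric distortion $3$, as Cai et al.~\cite{bounded} conjectured. The proof assumes that every pair fails, merges pairs into an anchor, and then shows that the candidates close to the anchor contain no undominated pair. Several questions remain.

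\begin{itemize}
\item The best guarantee of a uniform pair lies between $8/3$ and $3-10^{-12}$. Our gain is still far too small to matter in practice, and we did not optimize it. Is there an upper bound such as $2.99$?
\item Does a biased coin achieve a strictly better worst-case guarantee than a fair one? Our two lower bounds differ, but neither is known to be tight.
\item Our algorithm tries all pairs. Is there a natural rule that selects a good pair directly? By~\cite{peters}, such a rule would also construct a $(1-\Omega(1))$-undominated pair.
\end{itemize}

\section*{Use of AI}

This paper, including its proofs, was produced by an AI system. The proofs have not been checked by a human referee or a proof assistant.

\end{document}
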